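\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\title{The asymptotic existence of Butson Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{December 2026. Preprint.}

\begin{document}
\begin{abstract}
If a Butson Hadamard matrix $BH(N,q)$ exists, then $N^N$ is the squared modulus of an integer of the $q$th cyclotomic field. We prove that this is the only obstruction which survives multiplication of the order by powers of $q$: whenever it is satisfied, matrices $BH(q^tN,q)$ exist for all large $t$. This extends Seberry's asymptotic existence theorem for real Hadamard matrices to every $q$.

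In particular, for an odd prime $p$, matrices $BH(p^tn,p)$ exist for all large $t$ if and only if $n$ is even, or every prime other than $p$ in the squarefree part of $n$ has odd order modulo $p$. The same criterion holds for generalized Hadamard matrices over any elementary abelian $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_q$ be the group of complex $q$th roots of unity, generated by $\zeta_q$. A Butson Hadamard matrix $BH(N,q)$ is an $N\times N$ matrix $H$ with entries in $\Omega_q$ such that $HH^\ast=NI$. The central problem of the subject, going back to Butson \cite{but}, is to decide for which $(N,q)$ there is such a matrix. Taking determinants gives the necessary condition
\begin{equation}\label{det}
N^N=|\delta|^2\quad\text{for some }\delta\in\Z[\zeta_q].
\end{equation}
It holds trivially for even $N$. For odd $N$ it lies behind the nonexistence results for Butson matrices of de Launey \cite{dL}, Brock \cite{BROCK} and Winterhof \cite{W}. Further pairs are excluded by vanishing sums of roots of unity \cite{LL}, by the positive definite functions of Czifra, Matolcsi and Sz\"oll\H{o}si \cite{CMS}, and by the power projections of \cite{BCNS}. See \cite{survey} for a recent survey.

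\medskip

For real matrices, Seberry \cite{seb} proved that for every $n$ a $BH(2^tn,2)$ exists once $t$ is large, and Craigen \cite{cra} improved the bound on $t$. For odd $q$ the corresponding statement is false. For instance, \eqref{det} excludes $BH(5\cdot3^t,3)$ for every $t$. The closest positive result we know is due to de Launey and Dawson \cite{dLD}. It gives $BH(p^tn,p)$ for an odd prime $p$ and large $t$, provided that $n$ is the order of a real Hadamard matrix. It therefore reaches all multiples of $4$ only under the Hadamard conjecture, and it says nothing about $n>2$ with $4\nmid n$. For such $n$ we are aware only of constructions for special values.

We solve the asymptotic existence problem for all $n$ and $q$.

\begin{theorem}\label{main}
Let $q\geq2$ and $n\geq1$. The following are equivalent:
\begin{enumerate}
\item[(i)] a $BH(q^tn,q)$ exists for some $t\geq0$;
\item[(ii)] a $BH(q^tn,q)$ exists for all sufficiently large $t$;
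\item[(iii)] $N=q^tn$ satisfies \eqref{det} for some $t\geq0$.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (i), and (i) implies (iii). For even $q$, statement (ii) always holds by Seberry's theorem and Kronecker products. Our contribution is that (iii) implies (ii) for odd $q$. Consequently, if $n$ passes the determinant test, then no nonexistence criterion can exclude more than finitely many of the orders $n,qn,q^2n,\dots$. For prime powers the answer is explicit, and it shows that de Launey's criterion is sharp up to powers of $p$.

\begin{theorem}\label{prime}
Let $p$ be an odd prime, and let $q=p^a$ or $q=2p^a$ with $a\geq1$. Suppose that $n$ is even, or that every prime other than $p$ which divides $n$ to an odd power has odd multiplicative order modulo $p$. Then $BH(p^tn,q)$ matrices exist for all sufficiently large $t$. For every other $n$ they exist for no $t\geq0$.
\end{theorem}

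The proof starts from a solution of $MM^\ast=nI$ with unrestricted entries in $\Z[\zeta_q,1/q]$, which we find in Section~\ref{sec2}. We then simplify the entries while preserving the order modulo $4$. This last requirement is the main difficulty, since the usual orthogonal design techniques multiply the order by a large power of $2$. In Section~\ref{sec3} each entry becomes a rational multiple of a single root of unity. In Section~\ref{sec4} each entry becomes a root of unity or zero, and in Section~\ref{sec5} the zeros are removed. In Section~\ref{sec6} we deduce Theorem~\ref{prime} and extend it to generalized Hadamard matrices. The exponents $t$ obtained are very large, and we do not estimate them.

\section{The Gram equation over a cyclotomic ring}\label{sec2}

Until the end of Section~\ref{sec5} we fix $n$, an odd number $q\geq3$, and a prime divisor $p$ of $q$. We put
\[\zeta:=\zeta_q,\qquad \Lambda:=\Z[1/q],\qquad R:=\Lambda[\zeta].\]
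A \textit{$q$-number} is a positive integer all of whose prime factors divide $q$. For every $q$-number $r$, a Kronecker product of Fourier matrices of prime order is a $BH(r,q)$.

An \textit{$n$-matrix} is a square matrix $U$ over $R$, of any order, with $UU^\ast=nI$. We call a matrix \textit{rational} if its entries lie in $\Lambda$. A number is \textit{simple} if it has the form $a\eta$ with $a\in\Lambda$ and $\eta\in\Omega_q$. It is \textit{pure} if, in addition, $a$ is zero or a unit of $\Lambda$. A matrix is simple or pure if all its entries are. We write $\one_T$ for the all $1$ column of length $T$, and $J_T:=\one_T\one_T^\top$, $E_T:=J_T/T$. The entrywise product is denoted by $\circ$.

\medskip

We first recall a standard doubling construction from the theory of orthogonal designs \cite{GS}.

\begin{lemma}\label{double}
Let $A_1,\dots,A_m$ belong to a commutative algebra of operators which is closed under adjoints, and suppose that $\sum_iA_iA_i^\ast=nI$. Then there is a $2^{m-1}\times2^{m-1}$ block matrix $W$ with $WW^\ast=nI$ and at most $m$ nonzero blocks in each row, with the following properties. The first diagonal block is $A_1$, every diagonal block is $A_1$ or $A_1^\ast$, and every other block is $0$, $\pm A_i$ or $\pm A_i^\ast$ with $i\geq2$.
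\end{lemma}
\begin{proof}
Put $W_1:=A_1$ and
\[W_{j+1}:=\left[\begin{array}{cc}W_j&I\otimes A_{j+1}\\-I\otimes A_{j+1}^\ast&W_j^\ast\end{array}\right].\]
By induction $W_jW_j^\ast=W_j^\ast W_j=I\otimes\sum_{i\leq j}A_iA_i^\ast$. Take $W=W_m$.
\end{proof}

For $\varepsilon=q^{-j}$ with $j\geq1$, let $V_\varepsilon$ be the matrix obtained from $m=n/\varepsilon^2\geq9$ copies of the scalar $\varepsilon$. It is an $n$-matrix with entries $0,\pm\varepsilon$, in which both $0$ and $\varepsilon$ occur. Its order is a power of $2$ divisible by $4$.

\medskip

The Gauss sum $\sum_{j=0}^{q-1}\zeta^{j^2}$ has squared modulus $q$, and is a unit of $R$. Therefore condition (iii) of Theorem~\ref{main} implies:
\begin{equation}\label{cond}
n\text{ is even,}\quad\text{or}\quad n^k=|\delta|^2\text{ for some odd }k\geq1\text{ and some }\delta\in R.
\end{equation}
We will prove that \eqref{cond} implies (ii).

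We use the strong approximation theorem \cite[Theorem~7.12]{PR}. Let $\mathbf G$ be a simply connected, absolutely almost simple algebraic group over a number field $L$, and let $S$ be a finite set of places such that $\mathbf G(L_v)$ is noncompact for some $v\in S$. The theorem states that $\mathbf G(L)$ is dense in the restricted product of the groups $\mathbf G(L_v)$, $v\notin S$.

\begin{lemma}\label{gram}
Assume \eqref{cond}. If $n$ is even, then there is an $n$-matrix of order $6$. If $n$ is odd, then there is an $n$-matrix of some odd order $k\geq5$.
\end{lemma}
\begin{proof}
For even $n$ put $k=6$ and $\delta=n^3$. For odd $n$ take $k$ and $\delta$ from \eqref{cond}. Replacing them by $k+4$ and $n^2\delta$, we may assume $k\geq5$. Let $K=\Q(\zeta)$, and let $L$ be its maximal real subfield. We solve
\begin{equation}\label{eqM}
MM^\ast=nI_k,\qquad \det M=\delta
\end{equation}
first over $K$, and then locally in integers. Note that a solution of the first equation becomes a solution of both when one row is multiplied by $\delta/\det M$, which has norm $1$.

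If $k$ is odd, then $\alpha=\delta/n^{(k-1)/2}$ satisfies $|\alpha|^2=n$, and we use $\alpha I$. If $k=6$, then $n=|\alpha|^2+|\beta|^2$ for some $\alpha,\beta\in K$. Indeed, by the Hasse--Minkowski theorem a totally positive definite quaternary form over $L$ represents every totally positive element. We then use three diagonal blocks $\left[\begin{smallmatrix}\alpha&\beta\\-\overline\beta&\overline\alpha\end{smallmatrix}\right]$. This gives a solution $M_0$ of \eqref{eqM} over $K$.

Let $v\nmid q$ be a finite place of $L$, with ring of local integers $O_v$. It is unramified in $K$. We claim that \eqref{eqM} has an integral solution $M_v$ over $K\otimes_LL_v$.

If $v$ splits, the ring of integers is $O_v\times O_v$, and conjugation exchanges the factors. Here $\delta=(\delta_1,\delta_2)$ with $\delta_1\delta_2=n^k$. We can write $\delta_1=d_1\cdots d_k$ with each $d_i$ dividing $n$ in $O_v$, and take the diagonal matrix with entries $(d_i,n/d_i)$.

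If $v$ is inert, every element of $O_v$ of even valuation is the norm of a local integer. So if $n$ has even valuation, a scalar matrix solves the first equation. Otherwise $k=6$ and $n-1$ is a unit. Then $n=1+\beta\overline\beta$ with $\beta$ integral, and we use $2\times2$ blocks as above. Elements of norm $1$ are units here, so correcting the determinant preserves integrality.

Finally, let $\mathbf G=SU_k$, and let $S$ consist of the infinite places and the places dividing $q$. At the latter $\mathbf G$ is noncompact, since it is either $SL_k$ or the group of a hermitian form in at least three variables over a $p$-adic field, and such a form is isotropic. The set of adelic points $(\gamma_v)_{v\notin S}$ for which all $\gamma_vM_0$ are integral is open. It is nonempty: take $\gamma_v=M_vM_0^{-1}$ at the finitely many places where $M_0$ is not integral, and $\gamma_v=I$ elsewhere. Hence it contains some $\gamma\in\mathbf G(L)$, and $\gamma M_0$ is an $n$-matrix.
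\end{proof}

\section{Separating the roots of unity}\label{sec3}

An entry of an $n$-matrix is in general a combination of several roots of unity. In this section we move the different roots to different positions. Throughout, a submatrix is given by an arbitrary set of rows and an arbitrary set of columns.

Call a rational matrix \textit{small} if it is a submatrix of a rational $n$-matrix. Taking four copies, we may always assume that the order of this $n$-matrix is divisible by $4$. A rational matrix $A$ is a \textit{partial isometry} if $AA^\top A=A$.

\begin{lemma}\label{embed}
Let $A$ and $B$ denote rational partial isometries of suitable sizes.
\begin{enumerate}
\item[(a)] If $Y$ is small, then so is $AYB^\top$.
\item[(b)] If $Y$ is rational, then $Y/S$ is small for all large $q$-numbers $S$.
\item[(c)] Let $Z=U\oplus\eta_1Y_1\oplus\dots\oplus\eta_mY_m$, where $U$ is an $n$-matrix of order $k$, the $Y_j$ are small, and $\eta_j\in\Omega_q$. If $A^\top AZB^\top B=Z$, then $AZB^\top$ is a submatrix of an $n$-matrix of order $\equiv k\pmod4$, all of whose other entries are simple.
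\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Z$ is a submatrix of an $n$-matrix $W$. Add copies of $V_{1/q}$ to $W$ as direct summands, and select further rows from some of the copies and further columns from others. In this way $Z\oplus0$ becomes a submatrix, with a zero block of any size we wish. The rational matrix
\[\widehat A:=\left[\begin{array}{cc}A&I-AA^\top\\I-A^\top A&A^\top\end{array}\right]\]
is orthogonal. Apply $\widehat A$ to the rows of $W$ through $Z\oplus0$, and $\widehat B$ to the columns. We obtain an $n$-matrix containing $\widehat A(Z\oplus0)\widehat B^\top$, whose upper left block is $AZB^\top$. This proves (a).

For (c), start from $W=U\oplus\eta_1W_1\oplus\dots\oplus\eta_mW_m$, where $W_j$ is a rational $n$-matrix containing $Y_j$, of order divisible by $4$. By assumption, the other three blocks of $\widehat A(Z\oplus0)\widehat B^\top$ vanish. A row or column which does not pass through $Z\oplus0$ is a root of unity times a rational vector, and it remains so.

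For (b), let $d\in\Lambda$ with $d^2\leq n$. Then $n-d^2$ is a sum of squares in $\Lambda$, so $[d]$ is small by Lemma~\ref{double}. Hence diagonal matrices with such entries are small. Pad $Y$ with zeros to a square matrix whose order $T$ is an even power of $q$. Then $Y=ADB^\top$, where $A=I_T\otimes\one_T^\top/\sqrt T$, $B=\one_T^\top\otimes I_T/\sqrt T$, and $D$ is diagonal with entries $TY_{xy}$. Now apply (a) to $D/S$.
\end{proof}

Let $X$ be a $k\times k$ matrix over $R$, and let $T$ be the square of a $q$-number. A \textit{lift} of $X$ is a matrix of order $kT$ of the form
\begin{equation}\label{lift}
\widetilde X=X\otimes E_T+\sum_{j=1}^m\eta_jY_j,\qquad Y_j=\Pi_jY_j\Pi'_j.
\end{equation}
Here $m\geq0$, $\eta_j\in\Omega_q$, and the \textit{error terms} $Y_j$ are rational. Moreover, we require that $I_k\otimes E_T,\Pi_1,\dots,\Pi_m$ are rational orthogonal projections with pairwise orthogonal ranges, and that the same holds for $I_k\otimes E_T,\Pi'_1,\dots,\Pi'_m$.

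We call $X$ \textit{separable} if it has a simple lift. Simple matrices are separable. Separability is preserved by permuting rows or columns, and by multiplication with a simple number.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If $X$ has a separable lift, then $X$ is separable.
\item[(b)] If the positions of $X$ can be partitioned into separable square submatrices, then $X$ is separable.
\item[(c)] If there is a separable $n$-matrix of order $k$, then there is a simple $n$-matrix of order $\equiv k\pmod4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A lift of a lift is a lift. Indeed, if the second lift has parameter $T'$, then the old projections become $\Pi_j\otimes E_{T'}$, and the new ones are orthogonal to $I_{kT}\otimes E_{T'}$.

(b) Let the submatrices $X_\sigma$ have simple lifts $\widetilde X_\sigma$ with parameters $T_\sigma$. Put $T=\prod_\sigma T_\sigma$, and regard $\Lambda^T$ as $\bigotimes_\sigma\Lambda^{T_\sigma}$. Replace each $X_\sigma$ by $\widetilde X_\sigma\otimes\bigotimes_{\tau\neq\sigma}E_{T_\tau}$, with the tensor factors in their natural places. The resulting matrix is simple, and it has the form \eqref{lift}. Its error terms and projections are the old ones, tensored with $\bigotimes_{\tau\neq\sigma}E_{T_\tau}$ and extended by zero. A projection belonging to $\sigma$ annihilates all vectors which are constant along the factor $\sigma$. The range of a projection belonging to $\tau\neq\sigma$ consists of such vectors. Hence the ranges are pairwise orthogonal. Note also that small error terms stay small, by Lemma~\ref{embed}(a).

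(c) Let $U$ be a separable $n$-matrix, and let $S$ be a large even power of $q$. By Lemma~\ref{embed}(b), $U/S$ has a simple lift with small error terms. The lift $U\otimes E_S$ of $U$ is partitioned into copies of $U/S$. By the proofs of (a) and (b), $U$ itself has a simple lift $\widetilde U$ with small error terms. In the notation of \eqref{lift}, put
\[A=\left[\,I_k\otimes\one_T/\sqrt T,\ \Pi_1,\dots,\Pi_m\right],\qquad B=\left[\,I_k\otimes\one_T/\sqrt T,\ \Pi'_1,\dots,\Pi'_m\right].\]
Then $A^\top A=I_k\oplus\Pi_1\oplus\dots\oplus\Pi_m$, and similarly for $B$. So Lemma~\ref{embed}(c) applies, with $AZB^\top=\widetilde U$.
\end{proof}

Call a matrix \textit{balanced} if all its row and column sums are zero. For a function $f$ on a finite abelian group, let $[f]$ denote the matrix $(f(a-b))_{a,b}$. We write $1_B$ for the indicator function of a set $B$, and $1_b:=1_{\{b\}}$. The next lemma is the key step.

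\begin{lemma}\label{key}
Let $k$ be a $q$-number, and let $X_0,\dots,X_{q-1}$ be rational $k\times k$ matrices such that $X_i\circ X_j$ is balanced whenever $i\neq j$. Then $\sum_i\zeta^iX_i$ is separable.
\end{lemma}
\begin{proof}
Below, $u\in\Omega_q$, and $A$, $B$, $C$ are rational square matrices.

\medskip

\noindent\textit{Step 1. If $B$ is balanced, its order $h$ is a $q$-number, and $a\in\Lambda$, then $aJ_h+uB$ is separable.}

Let $P$ be a permutation matrix of order $T=q^2$ with zero diagonal. The two terms of $aJ_h\otimes I_T+uB\otimes P$ have disjoint supports, so this matrix is simple. It is a lift, with error terms $aJ_h\otimes(I-E_T)$ and $B\otimes(P-E_T)$. The corresponding projections, on both sides, are $E_h\otimes(I-E_T)$ and $(I-E_h)\otimes(I-E_T)$.

\medskip

\noindent\textit{Step 2. Let $s_{xy}\geq0$ be integers with $A_{xy}=(1-s_{xy})C_{xy}$, and put $B'_{xy}=(1-s_{xy})B_{xy}$. If $C+uB'$ is separable, then so is $A+uB$.}

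Let $G$ be a vector space over $\F_p$ with basis $e_1,\dots,e_d$, where $d\geq\max s_{xy}$, and write $E=E_{|G|}$. For each position $(x,y)$, with $s=s_{xy}$, define functions on $G$ by
\[f:=C_{xy}\Big(1_0-\sum_{i=1}^s1_{e_i}\Big),\qquad f':=B_{xy}\Big((1-s)1_0+\sum_{i=1}^s1_{e_i}\Big).\]
Their sums are $A_{xy}$ and $B_{xy}$. Replace the $(x,y)$ entry of $A+uB$ by $[f]\otimes E+uE\otimes[f']$. This gives a lift, with projections $I\otimes(I-E)\otimes E$ and $I\otimes E\otimes(I-E)$. Its $(x,y)$ block is the matrix of the function
\[(g,g')\mapsto\big(f(g)+uf'(g')\big)/|G|\quad\text{on }G\times G.\]
We partition this lift into separable submatrices, according to the difference $(g,g')$ of the row and column indices within a block.

The positions with difference $(0,0)$, taken over all blocks, form $|G|^2$ copies of $(C+uB')/|G|$. Next, in the $(x,y)$ block, consider the cosets
\[K_i:=\langle e_i\rangle\times\{e_i\},\qquad K'_i:=\{e_i\}\times\langle e_j\colon j\leq s,\ j\neq i\rangle,\qquad 1\leq i\leq s.\]
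They are pairwise disjoint, they miss $(0,0)$, and they cover every other point of $\{0,e_1,\dots,e_s\}^2$. On $K_i$ the term $f'(g')$ is constant and $f(g)$ sums to zero. On $K'_i$ the term $f(g)$ is constant and $f'(g')$ sums to zero. The positions whose difference lies in a given coset of a subgroup $K$ split into $K$-invariant submatrices of order $|K|$. For our cosets, these submatrices are separable by Step~1. At each remaining position $f(g)$ or $f'(g')$ vanishes, so the entry is simple. The claim follows from Lemma~\ref{rules}(a) and (b).

\medskip

\noindent\textit{Step 3. If $A$ and $B$ have order $k$ and $A\circ B$ is balanced, then $A+uB$ is separable.}

In Step~2 we have $C\circ B'=A\circ B$. Apply it with $s_{xy}=2$ where $A_{xy}>0$, and $s_{xy}=0$ elsewhere. This reduces the claim to the case when $A$ has no positive entry. Now choose $\varepsilon=q^{-j}$ such that $A/\varepsilon$ is integral, and apply Step~2 with $C=\varepsilon J_k$ and $s_{xy}=1-A_{xy}/\varepsilon$. We arrive at $\varepsilon J_k+u(A\circ B)/\varepsilon$, which is separable by Step~1.

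\medskip

\noindent\textit{Step 4. The general case.}

Take distinct elements $c_0,\dots,c_{q-1}$ of a finite field $F$ of characteristic $p$, and put $\ell=|F|$. Let $L_i\subset F^2$ be the line $\{(s,c_is+c_i^2)\colon s\in F\}$, and let $L_i^0$ be the parallel line through the origin. Since $[1_{L_i^0}][1_{L_j^0}]=J_{\ell^2}$ for $i\neq j$, the projections $I_k\otimes([1_{L_i^0}]/\ell-E_{\ell^2})$ have pairwise orthogonal ranges. They show that
\[\frac1\ell\sum_i\zeta^iX_i\otimes[1_{L_i}]\]
is a lift of $\sum_i\zeta^iX_i$. A quadratic polynomial has at most two roots, so no point lies on three of the lines $L_i$. Therefore each pair of row and column indices in $F^2$ determines a $k\times k$ submatrix of the form $0$, $\zeta^iX_i/\ell$ or $(\zeta^iX_i+\zeta^jX_j)/\ell$. These are separable by Step~3, and Lemma~\ref{rules}(a) and (b) complete the proof.
\end{proof}

The hypothesis of Lemma~\ref{key} can always be arranged by averaging over the phases.

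\begin{lemma}\label{simple}
If there is an $n$-matrix $M$ of order $k\geq4$, then there is a simple $n$-matrix of order $\equiv k\pmod4$.
\end{lemma}
\begin{proof}
By the four-square theorem, there is an integer circulant $C$ of order $k$ whose rows and columns have squared norm $n$. Since $q$ is invertible in $\Lambda$, we have
\[\Lambda[z]/(z^q-1)\cong\prod_{d\mid q}\Lambda[\zeta_d],\]
and $z\mapsto z^{-1}$ corresponds to complex conjugation. Let $\big(\sum_{s\in\Z_q}m_{xy}(s)z^s\big)_{x,y}$ be the matrix whose image is $M$ in the factor $d=q$, and $C$ in every other factor. Its rows and columns have squared norm $n$ in every factor, hence also in the ring itself. Comparing coefficients, we get for each $x$
\begin{equation}\label{auto}
\sum_y\sum_{s\in\Z_q}m_{xy}(s)\,m_{xy}(s+r)=0\qquad(0\neq r\in\Z_q),
\end{equation}
and the same holds with $y$ fixed and $x$ summed.

Apply Lemma~\ref{embed}(c) with $Z=M$, and with $A=B$ equal to $I_k\otimes\one_{q^2}/q$, padded with zero rows until the number of rows is a power of $q$. We obtain an $n$-matrix $U$ of order $\equiv k\pmod4$ which is simple outside a submatrix $(M\otimes E_{q^2})\oplus0$. Index the rows and columns of $M\otimes E_{q^2}$ by $(x,a)$ and $(y,b)$, where $0\leq a,b<q^2$. Multiply these rows and columns of $U$ by $\zeta^a$ and $\zeta^b$, respectively. The submatrix becomes $\sum_i\zeta^i(X_i\oplus0)$, where
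\[X_i\big((x,a),(y,b)\big)=m_{xy}(i-a-b)/q^2.\]
By \eqref{auto}, $X_i\circ X_j$ is balanced for $i\neq j$. So the submatrix is separable by Lemma~\ref{key}, and the result follows from Lemma~\ref{rules}(b) and (c).
\end{proof}

\section{Construction of a weighing matrix}\label{sec4}

Next we remove the integer coefficients of the entries. We replace an integer $r$ by the indicator function of a set of size $r$. Lemma~\ref{double} then asks for further copies of this function. We supply them through differences of two indicator functions, whose values are still $0$ and $\pm1$.

\begin{lemma}\label{pure}
If there is a simple $n$-matrix $U$ of order $k$, then there is a pure $n$-matrix of order $\equiv k\pmod4$.
\end{lemma}
\begin{proof}
Choose $\varepsilon=q^{-j}$, $j\geq1$, such that every nonzero entry of $U$ is $\eta\varepsilon r$ with $\eta\in\pm\Omega_q$ and a positive integer $r$. Necessarily $\varepsilon^2r^2\leq n$. Let $F$ be a field whose order $\ell$ is an even power of $p$, larger than $k$ and all these $r$. Note that $\ell\equiv1\pmod4$.

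For $B\subseteq F$ and an additive character $\chi$ of $F$ we have
\[\Big|\sum_{b\in B}\chi(b)\Big|^2+\sum_{\{b,b'\}\subseteq B}|\chi(b)-\chi(b')|^2=|B|^2.\]
Suppose that $\varepsilon^2|B|^2\leq n$. Consider the following list of functions: $\varepsilon1_B$; the function $\varepsilon(1_b-1_{b'})$ for each pair in $B$; and $n\varepsilon^{-2}-|B|^2$ copies of $\varepsilon(1_b-1_{b'})/\ell$ for each pair in $F$. By the identity above, used for $B$ and for $F$, their matrices satisfy the hypothesis of Lemma~\ref{double} on the space $\one_\ell^\perp$. Thus there is a square array $(f^B_{ij})$ of functions on $F$ with pure values such that:
\begin{itemize}
\item $f^B_{11}=\varepsilon1_B$, and each $f^B_{ii}$ is $\varepsilon1_B$ or $\varepsilon1_{-B}$;
\item $f^B_{ij}$ has sum zero for $i\neq j$;
\item the block matrix $([f^B_{ij}])$, with each block restricted to $\one_\ell^\perp$, is $\sqrt n$ times a unitary operator.
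\end{itemize}

\medskip

We now add direct summands to $U$, and record functions at some of the positions. A \textit{task} is a triple $(e,\eta,B)$, where $e$ is a position, $\eta\in\pm\Omega_q$, and $\emptyset\neq B\subseteq F$. At the start, each nonzero entry $\eta\varepsilon r$ of $U$ has one task, with $|B|=r$. A task whose array $(f^B_{ij})$ has size $h$ is carried out as follows.
\begin{itemize}
\item Put $e_1=e$. Add $h-1$ new summands $\eta V_\varepsilon$, and mark in them positions $e_2,\dots,e_h$, one in each, with entry $\eta\varepsilon$.
\item For all $i,j$, record $\eta f^B_{ij}$ in the row of $e_i$ and the column of $e_j$. We say that the task \textit{uses} these $h$ rows and $h$ columns.
\item If $|B|>1$, create tasks $(e_i,-\eta,B')$ for $2\leq i\leq h$, where $|B'|=|B|-1$.
\end{itemize}
As the sets shrink, the process ends. The result is an $n$-matrix $U'$ of order $\equiv k\pmod4$.

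Each task involves only one summand that existed before it. So a position between two different summands receives at most one function, and this function has sum zero. A nonzero entry of $U$ receives exactly one function. A marked entry receives $\eta\varepsilon1_{\pm B}$, together with $-\eta\varepsilon1_{B'}$ if $|B|>1$. In all cases, the total sum of the recorded functions equals the entry of $U'$.

\medskip

A row or column is used by at most $\max(k,2)\leq\ell$ tasks. For each row, assign pairwise nonproportional nonzero linear forms $F^2\to F$ to the tasks using it, and do the same for each column. If a task records $f$ at a position, and its forms in that row and column are $\varphi$ and $\psi$, associate with $f$ the block
\begin{equation}\label{block}
\Big(f\big(\varphi(a)-\psi(b)\big)/\ell\Big)_{a,b\in F^2}.
\end{equation}
Replace each entry of $U'$ by the sum of its blocks. If nothing was recorded at $(x,y)$, use $U'_{xy}E_{\ell^2}$ instead. The resulting matrix $S$ is pure. In particular, at a marked position its entries are $0$ and $\pm\eta\varepsilon/\ell$.

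For a form $\varphi$, let $Z_\varphi$ be the space of functions $a\mapsto g(\varphi(a))$ with $g$ of sum zero. The space of functions on $F^2$ is the orthogonal sum of the constants and the $\ell+1$ different spaces $Z_\varphi$. The block \eqref{block} multiplies constants by the sum of $f$. It maps $Z_\psi$ to $Z_\varphi$ as $[f]$ acts on $\one_\ell^\perp$, and it annihilates the other summands. Consequently $S$ is the orthogonal sum of the following parts:
\begin{itemize}
\item $U'$, acting on the constants;
\item for each task, $\sqrt n$ times a unitary operator between spaces of dimension $h(\ell-1)$;
\item zero, between the unassigned spaces $Z_\psi$ of the columns and the unassigned spaces $Z_\varphi$ of the rows.
\end{itemize}

It remains to fill in the last part. The unassigned spaces have the same total dimension on the two sides. They have orthonormal bases of pure vectors, namely additive characters of $F^2$ divided by $\ell$. Match the two bases in pairs $(\xi,\xi')$, and permute $V_\varepsilon$ into the form $\left[\begin{smallmatrix}0&\rho\\ \gamma&D\end{smallmatrix}\right]$. For each pair, border $S$ with new columns $\xi\rho$, new rows $\gamma\xi'^\ast$ and corner $D$, and put zeros between different borders. The result is a pure $n$-matrix. Its order is the sum of the order of $U'$, the numbers $h(\ell-1)$, and a multiple of the order of $V_\varepsilon$. Hence it is $\equiv k\pmod4$.
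\end{proof}

The remaining signs and moduli are corrected by quadratic Gauss sums. For signs this idea is known from the Gauss sum proof \cite{szG} of the theorem of de Launey and Dawson, which uses the block construction of McNulty and Weigert \cite{MW}. Allowing the zero form lets us change moduli as well.

\begin{lemma}\label{weigh}
Assume \eqref{cond}. There is a matrix $W$ of some order $v$, with entries in $\Omega_q\cup\{0\}$ and $WW^\ast=wI$, such that $v/n$ and $w/n$ are units of $\Lambda$. Moreover, $W$ is a direct sum of at least three square blocks.
\end{lemma}
\begin{proof}
Lemmas~\ref{gram}, \ref{simple} and \ref{pure} give a pure $n$-matrix whose order is odd if $n$ is odd, and is $\equiv2\pmod4$ if $n$ is even. The order of $V_{1/q}$ is a power of $2$, so the greatest common divisor of the two orders divides $n$. For large $s$, a direct sum of at least three copies of these matrices is therefore a pure $n$-matrix $U$ of order $nq^s$.

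In the rest of this proof $p$ may be any prime divisor of $q$. For a quadratic form $Q$ on $\F_p^2$, define
\[D_Q(a,b):=\frac1{p^2}\sum_{z\in\F_p^2}\zeta_p^{\,Q(z)+z\cdot(a-b)},\qquad a,b\in\F_p^2.\]
These matrices are unitary, $D_QD_{Q'}=D_{Q+Q'}$, and $D_0=I$. If $Q=\alpha z_1^2+\beta z_1z_2+\gamma z_2^2$ is nondegenerate, then $\sum_z\zeta_p^{Q(z)}=\pm p$, with the plus sign exactly when $\beta^2-4\alpha\gamma$ is a square. Completing the square, we see that all entries of $pD_Q$ lie in $\Omega_p$ in this case, and in $-\Omega_p$ otherwise.

Choose $\kappa\in\F_p$ such that $1-8\kappa$ is a nonsquare, and consider the two families
\[Q_j=jz_1z_2,\qquad\text{and}\qquad Q_j=(j-1)z_1^2+z_1z_2+\kappa(j-2)z_2^2,\qquad j\in\{0,1,2\}.\]
For $j=1,2$ the entries of $pD_{Q_j}$ lie in $\Omega_p$. For $j=0$ its nonzero entries lie in $p\,\Omega_p$ for the first family, and in $-\Omega_p$ for the second.

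Fix a position $(x_0,y_0)$ of $U$, and let $j(x,y)$ be the number of coordinates in which $(x,y)$ differs from $(x_0,y_0)$. As $Q_j$ is an affine function of $j$, we have $D_{Q_{j(x,y)}}=A_xB_y$ with unitary matrices $A_x$ and $B_y$. Hence tensoring each $(x,y)$ entry with $pD_{Q_{j(x,y)}}$ multiplies both the order and the scalar Gram matrix by $p^2$. Up to roots of unity, it multiplies the nonzero entries over $(x_0,y_0)$ by $p$ or by $-1$, and leaves all others unchanged. The same holds if the entries of $U$ have already been replaced by blocks, so the operation can be repeated.

The units of $\Lambda$ are generated by $-1$ and the primes dividing $q$. So after finitely many operations all nonzero entries lie in $c\,\Omega_q$ for a single positive unit $c$. Dividing by $c$ gives $W$.
\end{proof}

\section{Construction of the matrices $BH(q^tn,q)$}\label{sec5}

Let $W$ be as in Lemma~\ref{weigh}. We tile a large square array with the nonzero entries of copies of $W$. The argument follows Wilson's method \cite{wil} of passing from a signed solution to a multiple cover, and then to an exact cover.

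\begin{lemma}\label{tile}
For some $q$-number $r$, copies of $W$ can be placed on $v\times v$ submatrices of a $wr\times wr$ array, with rows and columns permuted, so that every position is covered by exactly one nonzero entry.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the $\{0,1\}$-matrix of the support of $W$. Its row and column sums are $w$. Let $\mathcal L$ be the $\Lambda$-span of the matrices $P\Gamma P'$, where $P$ and $P'$ are permutation matrices.

Take a nonzero entry $(x,y)$ in one block of $W$, a row $x'$ in a second block, and a column $y'$ in a third. If $P$ exchanges $x,x'$ and $P'$ exchanges $y,y'$, then
\[(I-P)\Gamma(I-P')=(e_x-e_{x'})(e_y-e_{y'})^\top,\]
where the $e_x$ are standard basis vectors. The permuted copies of this matrix span all balanced rational matrices. Since $v/w\in\Lambda$ and $J_v-(v/w)\Gamma$ is balanced, we get $J_v\in\mathcal L$.

Thus the linear system $\sum c_{P,P'}P\Gamma P'=J_v$ has a solution over $\Lambda$. By symmetry it also has a positive constant real solution. The solutions over $\Lambda$ are dense among the real ones, because $\Lambda$ is dense in $\mathbb R$ and the homogeneous system has an integer basis of solutions. So there is a positive solution over $\Lambda$. Clearing denominators, we obtain a list of permuted copies $W_i$ of $W$ whose supports cover every position exactly $\lambda=q^s$ times. Here $s$ may be taken as large as we wish.

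\medskip

Let $F$ be a ring of order $\lambda$ which is a product of finite fields, one for each prime divisor of $q$. For large $s$ it contains $v^2$ elements $\tau_{xy}$, $1\leq x,y\leq v$, with invertible pairwise differences. For each position $(x,y)$, label the $\lambda$ copies $W_i$ covering it bijectively by elements $c_{xy}(i)\in F$. For all other $i$ put $c_{xy}(i)=0$.

The large array has rows $(x,a)$ and columns $(y,b)$, where $a,b\in F^v$. For every $i$, and every polynomial $f$ over $F$ of degree at most $2v-2$, place a copy of $W_i$ by the rule
\[\text{row }x\mapsto\Big(x,\big(f(\tau_{xy})\big)_y\Big),\qquad\text{column }y\mapsto\Big(y,\big(f(\tau_{xy})+c_{xy}(i)\big)_x\Big).\]
If the copy $(i,f)$ has a nonzero entry in row $(x,a)$ and column $(y,b)$, then $W_i$ covers $(x,y)$ and $c_{xy}(i)=b_x-a_y$. Exactly one $i$ has these properties. The remaining conditions prescribe $f$ at $2v-1$ points, and by Lagrange interpolation exactly one $f$ satisfies them.

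Finally, each row meets $r=v\lambda^v/w$ copies. This integer is a unit of $\Lambda$, so it is a $q$-number.
\end{proof}

The last step is an instance of Craigen's method of weaving \cite{weave}.

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that \eqref{cond} implies (ii) for odd $q$. Take the tiling of Lemma~\ref{tile}, and let $D$ be the direct sum of all the copies of $W$ in it. Each row and each column of the array meets exactly $r$ copies. We may therefore index the rows of $D$ by pairs $(\rho,i)$, where $\rho$ is a row of the array and $1\leq i\leq r$, and similarly the columns. Then $D$ is a $wr\times wr$ array of $r\times r$ blocks. Each block has exactly one nonzero entry, and this entry lies in $\Omega_q$.

Let $F_r$ be a $BH(r,q)$, and put
\[H:=(I_{wr}\otimes F_r)\,D\,(I_{wr}\otimes F_r).\]
Each entry of $H$ is a product of three elements of $\Omega_q$, and $HH^\ast=wr^2I$. So $H$ is a $BH(wr^2,q)$. Since $wr^2/n$ is a unit of $\Lambda$, the quotient $r'=q^tn/(wr^2)$ is a $q$-number for all large $t$. The Kronecker product of $H$ with a $BH(r',q)$ is a $BH(q^tn,q)$.
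\end{proof}

\section{On prime powers and generalized Hadamard matrices}\label{sec6}

For prime powers, Jacobi sums provide the cyclotomic integers required in \eqref{cond}.

\begin{proof}[Proof of Theorem~\ref{prime}]
For existence it suffices to treat $q=p$, and to verify \eqref{cond} for odd $n$. Let $\ell\neq p$ be a prime of odd order $f$ modulo $p$. The field of order $\ell^f$ has a multiplicative character $\chi$ of order $p$. As $\chi^2$ is nontrivial, the Jacobi sum $\sum_x\chi(x)\chi(1-x)\in\Z[\zeta_p]$ has squared modulus $\ell^f$, see \cite[Chapter~5]{LN}. Multiplying by powers of $\ell$, we see that $\ell^k$ is the squared modulus of an element of $\Z[\zeta_p]$ for every odd $k\geq f$. The same is true of $p^k$, by the quadratic Gauss sum, and of any square. Hence it is true of $n^k$ for large odd $k$.

The converse is the classical argument \cite{dL}, \cite{W}. Let $n$ be odd, and let a prime $\ell$ of even order modulo $p$ divide $n$ to an odd power. The group of units modulo $p^a$ is cyclic, so $-1$ is a power of $\ell$ in it. Thus the primes of $\Z[\zeta_q]=\Z[\zeta_{p^a}]$ above $\ell$ are fixed by complex conjugation. They are also unramified. At such a prime $|\delta|^2$ has even valuation, whereas $N^N$ has odd valuation for $N=p^tn$. So \eqref{det} fails.
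\end{proof}

\begin{example}
Matrices $BH(3^tn,3)$ exist for large $t$ exactly when $n$ is even or the squarefree part of $n$ has no prime factor $\equiv5\pmod6$. Matrices $BH(5^tn,5)$ exist for large $t$ exactly when $n$ is even or every prime factor of the squarefree part of $n$ is $5$ or $\equiv1\pmod5$.
\end{example}

A \textit{generalized Hadamard matrix} of order $N$ over a finite abelian group $G$ is an $N\times N$ matrix with entries in $G$ such that the entrywise quotient of any two distinct rows contains all elements of $G$ equally often. For $|G|=p$ this is the same as a $BH(N,p)$.

\begin{theorem}[cf.~\cite{dL}, \cite{dLD}]\label{GH}
Let $p$ be an odd prime, and let $G$ be a nontrivial elementary abelian $p$-group. Generalized Hadamard matrices of order $p^tn$ over $G$ exist for all sufficiently large $t$ if $n$ satisfies the hypothesis of Theorem~\ref{prime}, and for no $t\geq0$ otherwise.
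\end{theorem}
\begin{proof}
A nontrivial character of $G$ turns such a matrix into a $BH(p^tn,p)$, which gives the second assertion.

For the first, put $q=|G|$, write $G$ multiplicatively, and fix an isomorphism $\theta\colon(\F_q,+)\to G$. Let $R$ be the quotient of the group ring $\Lambda[G]$ by the ideal generated by $\sum_{g\in G}g$, with conjugation $\overline g=g^{-1}$. A matrix over $G$ is generalized Hadamard if and only if $HH^\ast=NI$ over $R$. The nontrivial characters of $G$ identify $R$ with a product of copies of $\Lambda[\zeta_p]$. Hence Lemma~\ref{gram}, applied in each factor, gives an $n$-matrix over $R$ of the order stated there. We now follow Sections~\ref{sec3}--\ref{sec5} with $G$ in place of $\Omega_q$. Lemmas~\ref{embed}--\ref{key} and Lemma~\ref{tile} are unchanged, and the other steps are modified as follows.
\begin{itemize}
\item In Lemma~\ref{simple} we use $\Lambda[G]\cong R\times\Lambda$. The indices $a,b$ range over $G\times G$, and rows and columns are multiplied by their first coordinates.
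\item In Lemma~\ref{pure} we take $\ell$ to be an even power of $q$. As an orthonormal basis of $Z_\varphi$ we use the functions $a\mapsto\theta(\mathrm{Tr}_{F/\F_q}(c\varphi(a)))/\ell$, $0\neq c\in F$. The nonzero entries of the resulting matrix have the form $\pm q^jg$ with $j\in\Z$ and $g\in G$.
\item In Lemma~\ref{weigh} we use $\F_q$ in place of $\F_p$, and $\theta(c)$ in place of $\zeta_p^c$. A split nondegenerate binary form takes the value $0$ exactly $2q-1$ times and every other value $q-1$ times. For a nonsplit form the counts are $1$ and $q+1$. So $\sum_z\theta(Q(z))=\pm q$ in $R$. The two operations multiply a chosen entry by $q$ or by $-1$, which is all that is needed.
\item In the final step we need generalized Hadamard matrices over $G$ of orders $r$ and $r'$. Both are powers of $p$, and both are at least $q$ when $t$ is large. We obtain them by applying a surjective additive homomorphism onto $G$ to the multiplication table of a field of that order.\qedhere
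\end{itemize}
\end{proof}

It is conjectured that $BH(2p,6)$ and $BH(2p+4,2p)$ matrices exist for every prime $p$, see \cite[Conjecture~1.4.47]{phd} and \cite[Conjecture~1]{CMS}. For odd $p$, Theorem~\ref{prime} gives these matrices after multiplying the order by a power of $3$, or of $p$, respectively. The conjectures themselves remain open. It would be interesting to know whether, for fixed odd $q$, the exponent in Theorem~\ref{main} can be taken to be $O(\log n)$, as in Seberry's theorem, or even independent of $n$.

\end{document}
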